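\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm,textheight=24cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[pdfborder={0 0 0}]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\cchar}{char}
\newcommand{\kk}{\Bbbk}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
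\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\gc}{\mathfrak{c}}
\newcommand{\gj}{\mathfrak{j}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gq}{\mathfrak{q}}
\newcommand{\gK}{\mathfrak{K}}
\newcommand{\HG}{\Hilb^{Gor}}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\title{Finite Gorenstein schemes and secant varieties\\ of singular threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every finite Gorenstein subscheme of a threefold with Gorenstein
terminal singularities is smoothable inside that threefold, in any characteristic.
Hence each secant variety to a sufficiently high Veronese reembedding of such a
threefold is set-theoretically defined by catalecticant minors.
In characteristic zero the same holds for all compound Du Val singularities, and it
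fails in the presence of a non-Gorenstein terminal point or of an isolated
non-canonical $\mathbb{Q}$-Gorenstein singularity.
For ordinary multiple points it holds exactly up to multiplicity three.
On normal Gorenstein surfaces we reduce the problem to schemes of degree at most twice
the geometric genus of a singular point.
The main tool, valid in all dimensions, is a bound on the discrepancies of the Rees
valuations of a Gorenstein scheme from which no point can be split off.
\end{abstract}

\medskip
{\footnotesize\noindent\textbf{keywords:}
finite Gorenstein scheme, embedded smoothability, terminal singularity, discrepancy,
secant variety, cactus variety, Hilbert scheme}

\tableofcontents

\section{Introduction}

This article has two aims.
The first is to understand which singularities of a variety obstruct the smoothing of
its finite Gorenstein subschemes.
The second is to deduce for which singular varieties the secant varieties have the
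determinantal equations proposed by Eisenbud, Koh and Stillman.
In dimension three the answers turn out to be governed by the singularities of the
minimal model program.
The characteristic of the base field $\kk$ is arbitrary unless we say otherwise.

\subsection{Smoothability on singular varieties}

Let $X$ be an irreducible quasi-projective variety over an algebraically closed field
$\kk$, and let $r$ be an integer.
Following \cite{BB,BJ}, consider the condition
\begin{itemize}
\item[$(\star)$] all finite Gorenstein subschemes $R\subset X$ with $\deg R\le r$ are
smoothable in $X$.
\end{itemize}
Equivalently, the Gorenstein locus $\HG_r(X)$ of the Hilbert scheme is irreducible.
Buczy\'nski and Jelisiejew show that $(\star)$ depends only on the singularity types of
$X$, and they survey the known cases in \cite[Section~7.2]{BJ}.

The condition holds for all $r$ on curves with planar singularities \cite{AIK,Rego}, on
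smooth surfaces \cite{Fog}, and on complex surfaces with Du Val singularities
\cite{Zheng,CGGS}.
It also holds on smooth threefolds, by a theorem of Kleppe \cite{Kle} which rests on the
Buchsbaum--Eisenbud structure theorem \cite{BE}.
In dimension at least four it fails for large $r$, see \cite{BB}.
So threefolds are the last case where one can hope for $(\star)$ in all degrees.
The structure theorem requires finite projective dimension, and therefore it does not
apply to arbitrary Gorenstein schemes at a singular point.
For singular threefolds we are aware only of results on degree two \cite{BGL}.

A \emph{divisor over} a closed point $x\in X$ is a prime divisor $E$ on a normal
birational model of $X$, whose centre on $X$ is $x$.
We write $v_E$ for its valuation and $a(E)$ for its discrepancy.
We say that $x$ is an \emph{ordinary point of multiplicity $e$} if its projectivised
tangent cone is a smooth hypersurface of degree $e$.

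\begin{thm}\label{thm_threefolds}
Let $X$ be a normal Gorenstein threefold.
Suppose every closed singular point $x\in X$ satisfies one of the following:
\begin{enumerate}
\item\label{it_positive} $a(E)>0$ for all divisors $E$ over $x$,
\item\label{it_triple} $x$ is an ordinary triple point.
\end{enumerate}
Then $(\star)$ holds for all $r$.
\end{thm}

Condition~\ref{it_positive} holds at Gorenstein terminal points, for instance at nodes.
In characteristic zero it holds at all compound Du Val points, isolated or not
\cite[Theorems~5.34, 5.35]{KM}.
The proof, completed in Section~\ref{sec_triple}, uses neither a structure theorem nor a
classification of singularities.
In the opposite direction, we show the following in Section~\ref{sec_negative}.

\begin{thm}\label{thm_negative}
Let $X$ be a normal threefold and $x\in X$ a closed point.
Then $(\star)$ fails for all large $r$ in each of the following cases:
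\begin{enumerate}
\item\label{it_mult} $x$ is a hypersurface singularity of multiplicity at least $4$,
\item\label{it_noncan} $\cchar\kk=0$ and $x$ is an isolated $\mathbb{Q}$-Gorenstein
singularity which is not canonical,
\item\label{it_nonGor} $\cchar\kk=0$ and $x$ is terminal, but not Gorenstein.
\end{enumerate}
In the last case $(\star)$ fails already for $r=2$.
\end{thm}

Thus in characteristic zero, for normal threefolds with isolated Gorenstein
singularities,
\[
\text{terminal}\ \Longrightarrow\ (\star)\text{ for all } r\ \Longrightarrow\
\text{canonical}.
\]
Neither implication can be reversed.
An ordinary triple point is not terminal, and the cone over a del Pezzo surface of degree
$6$ is canonical, but violates $(\star)$ by Lemma~\ref{lem_degree_two}.
We do not classify the remaining canonical points.

For surfaces the problem becomes finite.
Let $p_g(X,x)$ be the geometric genus of a surface singularity.

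\begin{thm}\label{thm_surfaces}
Let $X$ be a normal Gorenstein surface and put $p=\max_x p_g(X,x)$.
\begin{enumerate}
\item A general member of any irreducible component of $\HG_r(X)$ is a disjoint union of
reduced points and of schemes of degree at most $2p_g(X,x)$ supported at singular points
$x$.
\item The condition $(\star)$ holds for all $r$ if and only if it holds for $r=2p$.
\item If $p\le1$, then $(\star)$ holds for all $r$ if and only if every point of $X$ has
embedding dimension at most $4$.
\end{enumerate}
\end{thm}

Theorems~\ref{thm_threefolds} and~\ref{thm_surfaces} have a common source.
We say that $R$ \emph{splits off a point} if it is a limit of subschemes of $X$ that have
an isolated reduced point.

\begin{thm}\label{thm_valuations}
Let $X$ be a normal Gorenstein variety of dimension $n\ge2$.
Let $R\subset X$ be a finite Gorenstein subscheme supported at $x$, with ideal
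$I\subset\cO_{X,x}$.
Let $E_1,\dotsc,E_s$ be the exceptional prime divisors of the normalised blow-up of $R$.
If $R$ does not split off a point, then:
\begin{enumerate}
\item\label{it_discrepancy} $a(E_i)\le (n-3)\,v_{E_i}(I)$ for every $i$,
\item\label{it_adjoint} $I$ contains all $h\in\cO_{X,x}$ such that
$v_{E_i}(h)\ge (n-1)\,v_{E_i}(I)-a(E_i)$ for every $i$.
\end{enumerate}
\end{thm}

We prove this in Section~\ref{sec_discrepancies}.
The factor $n-3$ accounts for the special role of threefolds.
The method also has consequences for abstract smoothability.
For example, in characteristic zero all local Gorenstein algebras with Hilbert function
$(1,4,h_2,\dotsc)$ and $h_2\le8$ are smoothable, whatever their degree
(Corollary~\ref{cor_four}).

\subsection{Secant varieties}

Now let $\kk$ be any field and let $X\subset\PP^N_{\kk}$ be a projective variety.
Denote by $\nu_d$ the Veronese embedding, by $\sigma_r$ the $r$-th secant variety and by
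$\gK_r$ the $r$-th cactus variety.
We say that \emph{catalecticants define $\sigma_r$ for $X$} if, for all $d\gg0$ and
$r\le i\le d-r$, the variety $\sigma_r(\nu_d(X))$ is the zero set of the
$(r+1)\times(r+1)$ minors of the multiplication table
\[
H^0(\cO_X(i))\otimes H^0(\cO_X(d-i))\to H^0(\cO_X(d)).
\]
This is the set-theoretic form of the Eisenbud--Koh--Stillman conjecture for curves and
of Eisenbud's question in higher dimension, see \cite[Section~1.2]{BGL}.
The singular counterexamples of \cite{BGL} led its authors to restrict the question to
smooth varieties.
Our results show that a large class of singular varieties can be allowed.

\begin{thm}\label{thm_secants}
Suppose $\overline X=X\times_{\Spec\kk}\Spec\overline\kk$ is irreducible and normal.
\begin{enumerate}
\item If $\overline X$ is as in Theorem~\ref{thm_threefolds}, then catalecticants define
$\sigma_r$ for $X$ and all $r$.
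\item If $\overline X$ is a terminal threefold and $\cchar\kk=0$, then catalecticants
define $\sigma_r$ for all $r$ if and only if they define $\sigma_2$, if and only if $X$ is
Gorenstein.
\item If $\overline X$ is a threefold with only ordinary multiple points, then
catalecticants define $\sigma_r$ for all $r$ if and only if all multiplicities are at most
$3$.
\item If $\overline X$ is a Gorenstein surface, then there is an integer $c$ such that
$\gK_r(\nu_d(X))\subset\sigma_{r+c}(\nu_d(X))$ for all $r$ and $d$.
\end{enumerate}
\end{thm}

\subsection{Overview}

Section~\ref{sec_prelim} describes finite Gorenstein schemes by linear functionals and
collects standard facts.
In Section~\ref{sec_split} we construct two deformations that split off a point, and we
combine them into a criterion involving a Gorenstein curve through the scheme.
In Section~\ref{sec_discrepancies} we apply the criterion to complete intersection curves
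and prove Theorems~\ref{thm_valuations} and~\ref{thm_surfaces}.
Triple points need other curves, which we find in Section~\ref{sec_triple}.
Section~\ref{sec_negative} produces nonsmoothable schemes, and
Section~\ref{sec_secants} proves Theorem~\ref{thm_secants}.

\section{Preliminaries and finite Gorenstein schemes}\label{sec_prelim}

\begin{notation}
Until Section~\ref{sec_secants} the field $\kk$ is algebraically closed and $X$ is an
irreducible quasi-projective variety of dimension $n\ge2$.
For a closed point $x\in X$ we let $(A,\gm)$ be its local ring and $\Spec S$ an affine
neighbourhood.
We identify $\gm$-primary ideals of $A$ with their contractions to $S$.
The codimension of an ideal always means its codimension as a vector subspace.
An \emph{arc} is a local $\kk$-algebra homomorphism $\gamma\colon A\to\kk[[t]]$ with
$\gamma(\gm)\neq0$.
We write $\ord_\gamma h$ for the order of $\gamma(h)$.
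The order or the valuation of an ideal is the minimum over its elements.
\end{notation}

\subsection{Functionals}

For a linear functional $f\colon S\to\kk$ let $I_f$ be the radical of the bilinear form
$(a,b)\mapsto f(ab)$, and let $\rk f=\codim I_f$.
The finite Gorenstein subschemes of $\Spec S$ are exactly the schemes
$R_f=\Spec S/I_f$ with $\rk f<\infty$.
For an ideal $\ga\supset I_f$ the colon ideal $I_f:\ga$ is the orthogonal complement of
$\ga$, so
\begin{equation}\label{eq_duality}
\codim\ga+\codim(I_f:\ga)=\rk f .
\end{equation}

\begin{lem}\label{lem_functionals}\leavevmode
\begin{enumerate}
\item\label{it_rank} If $f$ vanishes on a product of ideals $\ga\gc$, then
$\rk f\le\codim\ga+\codim\gc$.
\item\label{it_family} Let $T$ be a Noetherian domain over $\kk$ and let $F\colon S\to T$
be a linear map of rank at most $r$ over the fraction field of $T$.
Then the specialisations of $F$ of rank $r$ form an open subset of $\Spec T$.
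Over this subset the corresponding schemes form a flat family.
\end{enumerate}
\end{lem}

\begin{proof}
In \ref{it_rank}, the map $S\to S^*$ given by the form sends $\ga$ into $(S/\gc)^*$.
In \ref{it_family}, consider a specialisation of rank $r$ and choose
$a_1,\dotsc,a_r\in S$ whose Gram matrix is invertible there.
Invert its determinant in $T$.
Then $S\otimes T$ is the direct sum of $\bigoplus Ta_i$ and its orthogonal complement.
The form vanishes on the complement, because the generic rank is at most $r$.
So the complement is the radical of the form, also after any specialisation.
It is an ideal, and the quotient by it is free of rank $r$.
\end{proof}

Part~\ref{it_rank} is a version of the estimate that underlies compressed algebras
\cite{Iar} and the bound on cactus rank in \cite{BR}.

\subsection{Smoothability and isolated points}

\begin{defn}
The schemes having an isolated reduced point form an open subset of $\Hilb_r(X)$.
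A scheme $R$ \emph{splits off a point} if $[R]$ lies in the closure of this subset.
\end{defn}

This is a closed condition, and it is unaffected by extensions of $\kk$.
Every nonempty scheme smoothable in $X$ satisfies it.

\begin{lem}\label{lem_general}
Let $R$ be a general member of an irreducible component of $\HG_r(X)$.
Then each connected component of $R$ either is a reduced point or does not split off a
point.
\end{lem}

\begin{proof}
We may assume that $[R]$ lies on no other component and that $R$ has the largest number
of isolated reduced points among the members of its component.
Suppose a nonreduced connected component of $R$ splits off a point.
Deforming it and keeping the others fixed increases this number, a contradiction.
\end{proof}

\begin{lem}\label{lem_ci}
If $X$ is Cohen--Macaulay and $R\subset X$ is a finite scheme cut out locally by $n$
equations, then $R$ is smoothable in $X$.
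\end{lem}

\begin{proof}
We may assume that $R$ is connected and defined by $h_1,\dotsc,h_n$ in
$\Spec S\subset\Aff^N$.
Let $L$ be the space of polynomials of degree at most one.
The scheme $\{(y,\ell)\in \Spec S\times L^n \mid h_i(y)=\ell_i(y)\text{ for all }i\}$ is an
affine bundle over $\Spec S$.
Hence it is integral and Cohen--Macaulay, of dimension $\dim L^n$.
Its projection to $L^n$ is quasi-finite, and thus flat, near $R\times\{0\}$.
The projection is generically \'etale, since at a smooth point $y$ the differentials of
the $\ell_i$ can be chosen freely.
\end{proof}

The next lemma is the tangent star argument of \cite{BGL}.

\begin{lem}\label{lem_degree_two}
If some point of $X$ has embedding dimension greater than $2n$, then $(\star)$ fails for
$r=2$.
If $x$ is an isolated complete intersection singularity of embedding dimension $e\le 2n$,
then all degree two subschemes supported at $x$ are smoothable in $X$.
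\end{lem}

\begin{proof}
The degree two schemes at a point of embedding dimension $e$ form a $\PP^{e-1}$.
The nonreduced smoothable ones form a set of dimension less than $2n$.
This gives the first claim.
For the second, shrink $X$ so that it is smooth away from $x$ and is cut out by $e-n$
equations in a smooth variety $W$ of dimension $e$.
Then $\Hilb_2(X)$ is locally cut out by $2(e-n)$ equations in $\Hilb_2(W)$, which is
smooth of dimension $2e$.
So all its components have dimension at least $2n$.
The nonreduced schemes form a set of dimension $\max(2n-1,e-1)<2n$.
\end{proof}

\section{Splitting off points}\label{sec_split}

In this section $R=R_f$ is a finite Gorenstein scheme of degree $r\ge1$ supported at $x$,
and $I=I_f$.

\subsection{Moving a point along an arc}

The first deformation is related to the ray families of \cite{CJN}, with an arbitrary arc
in the place of a line.

\begin{lem}\label{lem_arc}
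Let $E$ be a divisor over $x$ and let $m\ge1$.
There are an arc $\gamma$ and an integer $M$ such that
$\{h\in A\mid v_E(h)\ge m\}=\{h\in A\mid\ord_\gamma h\ge M\}$.
\end{lem}

\begin{proof}
Complete at a general closed point of $E$ to get $A\subset\kk[[z,y_1,\dotsc,y_{n-1}]]$,
where $v_E$ is the $z$-adic order.
For $0\le j\le m$ let $W_j\subset\kk[[y]]$ consist of the coefficients of $z^j$ in those
$h\in A$ that have $v_E(h)\ge j$.
It is finite dimensional, since the centre of $E$ is a closed point.
Choose a basis of each $W_j$ with distinct lexicographically smallest monomials.
For $w_1\gg\dotsb\gg w_{n-1}>0$ the substitution $y_i\mapsto t^{w_i}$ sends this basis to
series of distinct finite orders.
Take $N$ larger than all these orders and put $z\mapsto t^N$.
If $v_E(h)=j\le m$, then $Nj\le\ord_\gamma h<N(j+1)$.
If $v_E(h)>m$, then $\ord_\gamma h>Nm$.
So $M=Nm$ works.
\end{proof}

\begin{prop}\label{prop_isotropic}
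Suppose $R$ does not split off a point.
Let $E$ be a divisor over $x$ and let $\ga=\{h\in A\mid v_E(h)\ge v_E(I)\}$.
Then $I:\ga\subset\ga$.
\end{prop}

\begin{proof}
Take $\gamma$ and $M$ from Lemma~\ref{lem_arc} with $m=v_E(I)$.
For $0\le j\le M$ put
\[
\ga_j=\{h\mid \ord_\gamma h\ge j\}\supset I,\qquad \gc_j=I:\ga_j .
\]
The ideals $\gc_j$ increase with $j$, and $\gc_0=I$ has order at least $M$.
Suppose the claim fails, so that $\ord_\gamma\gc_M<M$.
Then $\ord_\gamma\gc_j<\ord_\gamma\gc_{j-1}$ for some $j$.
In particular $\ga_j\ne\ga_{j-1}$.
Hence $\ga_{j-1}/\ga_j$ is one-dimensional, and by \eqref{eq_duality} so is
$\gc_j/\gc_{j-1}$.

Let $e=j-1+\ord_\gamma\gc_j$ and let $\gamma_e(h)$ be the coefficient of $t^e$ in
$\gamma(h)$.
On $\ga_{j-1}\times\gc_j$ both bilinear forms $f(ac)$ and $\gamma_e(ac)$ factor through
$\ga_{j-1}/\ga_j\times\gc_j/\gc_{j-1}$, and the second one is nonzero.
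Therefore $f=\kappa\gamma_e$ on the ideal $P=\ga_{j-1}\gc_j$, for some $\kappa\in\kk$.
Choose a linear projection $\pi\colon S\to P$ and define
\[
F(h)=f\bigl(h-\pi(h)\bigr)+\kappa\,t^{-e}\gamma\bigl(\pi(h)\bigr)\in\kk[[t]].
\]
At $t=0$ we recover $f$.
Over $\KK=\kk((t))$ the functional $F'=F-\kappa t^{-e}\gamma$ vanishes on $P$.
So $R_{F'}$ has no points other than $x$, and
\[
\rk F'\le\codim\ga_{j-1}+\codim\gc_j=r-1 .
\]
The functional $\gamma$ is the evaluation at a $\KK$-point different from $x$.
Thus $\rk F\le r$, and by Lemma~\ref{lem_functionals}\ref{it_family} the scheme $R$ is the
flat limit of $R_F$.
We have $R_F\subset R_{F'}\sqcup\{\gamma\}$, with equality by comparison of degrees.
So $R$ splits off a point, a contradiction.
\end{proof}

\subsection{Moving a link}

The second deformation fixes a scheme linked to $R$, in the sense of \cite{PS}, and moves
the linking complete intersection.
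Watanabe \cite{Wat} used linkage in a related way to simplify Gorenstein ideals of
codimension three in regular rings.

\begin{prop}\label{prop_link}
Suppose $X$ is Cohen--Macaulay.
Let $O$ be a Cohen--Macaulay quotient of $A$ of dimension $d\ge1$, such that
$\Spec O\subset\Spec A$ is a local complete intersection away from $x$.
Let $\gq=(h_1,\dotsc,h_d)$ be a parameter ideal of $O$ and suppose $g\in O$ is not integral
over $\gq$.
Then $\Spec O/(\gq:g)$ splits off a point.
\end{prop}

\begin{proof}
By the valuative criterion for integral dependence, there is an arc $\gamma$ factoring
through $O$ with $\ord_\gamma g<\ord_\gamma h_i$ for all $i$.
Put
\[
\lambda_i=\gamma(h_i)/\gamma(g)\in t\kk[[t]],\qquad
Q=\hat O[[t]]/(h_1-\lambda_1g,\dotsc,h_d-\lambda_dg).
\]
The elements $h_i-\lambda_ig$ and $t$ form a regular sequence, so $Q$ is finite and free
over $\kk[[t]]$.
The quotient $Q/gQ=\bigl(O/(\gq,g)\bigr)[[t]]$ is free too.
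Hence $Q/(0:g)\simeq gQ$ is a direct summand of $Q$, and its special fibre is
$g\cdot(O/\gq)\simeq O/(\gq:g)$.
Thus $\Spec Q/(0:g)$ is a flat deformation of our scheme inside $X$.

By the choice of $\lambda_i$, the $\kk((t))$-point $\gamma$ lies on the generic fibre of
$\Spec Q$, and $g$ does not vanish there.
Near this point $\Spec Q/(0:g)$ agrees with $\Spec Q$, so it is cut out by $n$ equations.
By Lemma~\ref{lem_ci} this connected component of the geometric generic fibre is
smoothable in $X$.
So the generic fibre splits off a point, and hence so does the special one.
\end{proof}

\subsection{A criterion using Gorenstein curves}

\begin{cor}\label{cor_curve}
Suppose $X$ is Cohen--Macaulay.
Let $\Spec O\subset\Spec A$ be a one-dimensional Gorenstein subscheme which contains $R$
and is a local complete intersection in $\Spec A$ away from $x$.
Let $K$ be the total ring of fractions of $O$.
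Suppose there are
\begin{enumerate}
\item an ideal $\ga\supset I$ with $I:\ga\subset\ga$, and
\item an element $\psi\in K$, not integral over $O$, with $\ga^2\psi\subset O$.
\end{enumerate}
Then $R$ splits off a point.
\end{cor}

\begin{proof}
Since $O$ is Gorenstein, $K/O$ is the injective hull of $\kk$.
It is therefore isomorphic to the $O$-module of those functionals on $O$ that vanish on a
power of $\gm$.
Write $f_\varphi$ for the functional corresponding to $\varphi\in K$.
If $\varphi=g/h$ with a nonzerodivisor $h\in\gm O$, then $f_\varphi$ defines the scheme
$\Spec O/(h:g)$.
By Proposition~\ref{prop_link} this scheme splits off a point whenever $\varphi$ is not
integral over $O$.

Now choose $\varphi$ with $f=f_\varphi$.
The functional $f_\psi$ vanishes on $\ga^2\supset\ga(I:\ga)$.
So $f+uf_\psi$ vanishes on $\ga(I:\ga)$ for all $u$, and it has rank at most $r$ by
\eqref{eq_duality} and Lemma~\ref{lem_functionals}\ref{it_rank}.
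By Lemma~\ref{lem_functionals}\ref{it_family} we get a flat family over a neighbourhood of
$u=0$, with special fibre $R$.
The element $\varphi+u\psi$ is integral for at most one $u\in\kk$.
Hence a general fibre splits off a point, and so does $R$.
\end{proof}

\section{Discrepancies and smoothability}\label{sec_discrepancies}

\subsection{The conductor of a blow-up}

We use the notation of Theorem~\ref{thm_valuations} and put
\[
v_i=v_{E_i},\qquad m_i=v_i(I),\qquad c_i=(n-1)m_i-a(E_i).
\]
Let $\gq=(h_1,\dotsc,h_n)\subset I$ be a minimal reduction.
It has the same integral closure and the same normalised blow-up as $I$.
Since the $h_j$ form a regular sequence, one chart of the blow-up of $\gq$ is the spectrum
of
\[
B=A\Bigl[\frac{h_1}{h_n},\dotsc,\frac{h_{n-1}}{h_n}\Bigr]
 =A[u_1,\dotsc,u_{n-1}]/(h_1-h_nu_1,\dotsc,h_{n-1}-h_nu_{n-1}).
\]
Let $\tilde B$ be its normalisation.
Each $E_i$ maps finitely onto the exceptional $\PP^{n-1}$, so it meets this chart.
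Thus the $E_i$ are exactly the components of the divisor of $h_n$ on $\Spec\tilde B$, and
$v_i(h_n)=m_i$.
Moreover $\tilde B[1/h_n]=B[1/h_n]=A[1/h_n]$.
The following computation is familiar from the theory of adjoint ideals \cite{LS,Lip}.

\begin{lem}\label{lem_conductor}
The conductor $B:\tilde B$ equals $\{h\in A[1/h_n]\mid v_i(h)\ge c_i\text{ for all }i\}$.
\end{lem}

\begin{proof}
Let $\theta$ be a rational $n$-form generating $\omega_A$.
By the presentation above and adjunction, $B$ is Gorenstein and $\omega_B$ is generated by
$\theta'=\theta/h_n^{n-1}$.
Finite duality gives
$\omega_{\tilde B}=\Hom_B(\tilde B,\omega_B)=(B:\tilde B)\,\theta'$.
On the other hand, $\omega_{\tilde B}$ consists of the forms with no poles along prime
divisors.
The form $\theta'$ has order $-c_i$ along $E_i$ and order zero along all other prime
divisors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_valuations}]
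Suppose \ref{it_discrepancy} fails for $i=1$.
This means that $c_1\le 2m_1-1$.
By the approximation theorem for the Krull domain $\tilde B$, there is
$\psi\in A[1/h_n]$ with
\[
v_1(\psi)=-1,\qquad v_i(\psi)\ge c_i\quad\text{for } i>1 .
\]
Let $\ga=\{h\in A\mid v_1(h)\ge m_1\}$.
Then $I:\ga\subset\ga$ by Proposition~\ref{prop_isotropic}, and $\ga^2\psi\subset B$ by
Lemma~\ref{lem_conductor}.

Choose a closed point $y\in E_1\cap\Spec\tilde B$ at which $1/\psi$ is regular.
Then $1/\psi$ vanishes at $y$.
Replacing $h_j$ by $h_j-u_j(y)h_n$ for $j<n$, which does not change $B$, we may assume
that all $u_j$ vanish at $y$.
Let
\[
O=B/(u_1,\dotsc,u_{n-1})=A/(h_1,\dotsc,h_{n-1}).
\]
Its spectrum is a complete intersection curve containing $R$, possibly nonreduced.
The image $\bar\psi$ of $\psi$ in $K=O[1/h_n]$ satisfies $\ga^2\bar\psi\subset O$.

The zero locus of the $u_j$ in $\Spec\tilde B$ has a component of positive dimension
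through $y$.
It meets $h_n=0$ in a finite set, so it dominates a branch of $\Spec O$.
On this component $\psi$ has a pole at $y$.
Hence $\bar\psi$ is not integral over $O$.
By Corollary~\ref{cor_curve} the scheme $R$ splits off a point, a contradiction.

To prove \ref{it_adjoint}, note that $A/\gq$ and $A/I$ are Gorenstein, so $I=\gq:g$ for
some $g\in A$.
By Proposition~\ref{prop_link} with $O=A$, the element $g$ is integral over $\gq$.
Thus $g/h_n\in\tilde B$.
If $h\in A$ and $v_i(h)\ge c_i$ for all $i$, then $hg\in h_nB$ by
Lemma~\ref{lem_conductor}.
Setting $u_1=\dotsb=u_{n-1}=0$ we get $hg\in\gq$, that is, $h\in I$.
\end{proof}

\subsection{Threefolds with positive discrepancies}

\begin{prop}\label{prop_positive}
Let $X$ be a normal Gorenstein threefold and suppose $a(E)>0$ for all divisors $E$ over
$x$.
Then every finite Gorenstein subscheme supported at $x$ splits off a point.
If the assumption holds at all closed points of $X$, then $(\star)$ holds for all $r$.
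\end{prop}

\begin{proof}
For $n=3$, Theorem~\ref{thm_valuations}\ref{it_discrepancy} would give $a(E_1)\le0$.
This proves the first claim.
By Lemma~\ref{lem_general} a general member of any component of $\HG_r(X)$ is then
reduced.
\end{proof}

\begin{cor}\label{cor_four}
Suppose $\cchar\kk=0$.
A finite local Gorenstein algebra whose Hilbert function satisfies $H(1)=4$ and
$H(2)\le8$ is smoothable.
\end{cor}

\begin{proof}
Embed its spectrum in $\Aff^4$ at the origin.
The initial forms of its ideal include a pencil of quadrics, hence a quadric of rank at
least two.
Let $X$ be the hypersurface defined by a general element of the ideal of large degree.
By Bertini's theorem $X$ is smooth away from the origin.
Its general hyperplane section through the origin has an isolated singularity with
quadratic part of rank at least two, which is a Du Val point of type $A$.
So $X$ is Gorenstein and terminal \cite[Theorem~5.34]{KM}, and
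Proposition~\ref{prop_positive} applies.
\end{proof}

\subsection{Surfaces}\label{sec_surfaces}

Let $x$ be a point of a normal Gorenstein surface and let $\pi\colon Y\to\Spec A$ be a
resolution.
Define the ideal $\gj_x\subset A$ by $\pi_*\omega_Y=\gj_x\,\omega_A$.
By duality and vanishing on surfaces, $\codim\gj_x=p_g(X,x)$ in any characteristic
\cite{Lip78}.
Regular forms pull back to regular forms, so $v_E(\gj_x)\ge-a(E)$ for all divisors $E$
over $x$.

\begin{proof}[Proof of Theorem~\ref{thm_surfaces}]
Suppose $R$ is supported at $x$ and does not split off a point.
Theorem~\ref{thm_valuations}\ref{it_discrepancy} gives $-a(E_i)\ge m_i>0$, so $x$ is
singular.
Furthermore $v_i(\gj_x^2)\ge-2a(E_i)\ge m_i-a(E_i)$.
By Theorem~\ref{thm_valuations}\ref{it_adjoint},
\begin{equation}\label{eq_adjoint_square}
\gj_x^2\subset I .
\end{equation}
Hence $\deg R\le2p_g(X,x)$ by Lemma~\ref{lem_functionals}\ref{it_rank}.
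With Lemma~\ref{lem_general} this proves (i), and (ii) follows.
A Gorenstein singularity of codimension at most two is a complete intersection.
So (iii) follows from (ii) and Lemma~\ref{lem_degree_two}.
\end{proof}

\section{Ordinary triple points}\label{sec_triple}

Let $x$ be an ordinary triple point of a normal Gorenstein threefold $X$.
Put $G=\gr_\gm A$ and let $Y\subset\PP^3$ be the corresponding smooth cubic surface.
We write
\[
\chi(j)=\dim G_j=\tfrac32\,j(j+1)+1\qquad(j\ge0).
\]
The blow-up of $x$ is smooth along its exceptional divisor $Y$.
We have $a(Y)=0$, all other divisors over $x$ have positive discrepancy, and $v_Y$ is the
$\gm$-adic order.

The complete intersection curves of Section~\ref{sec_discrepancies} miss the required
inequality by one.
We replace them with zero loci of sections of rank two Cohen--Macaulay modules, in the
manner of the Serre correspondence.
We construct the sections first on the tangent cone.

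\subsection{Syzygies on a cubic surface}

For $y\in Y$ let $V_y=\langle x_1,x_2,x_3\rangle\subset G_1$ be the space of linear forms
vanishing at $y$.
Define a graded module $N=N(y)$ by
\[
N_j=\ker\bigl(V_y\otimes G_j\to G_{j+1}\bigr),\qquad
\dim N_j=3\chi(j)-\chi(j+1)+1=3j^2\quad(j\ge0).
\]
The cross product of two syzygies $s,s'$ of $(x_1,x_2,x_3)$ is proportional to
$(x_1,x_2,x_3)$.
The $x_i$ vanish in codimension two and $G$ is normal, so we may write
\begin{equation}\label{eq_wedge}
s\times s'=(s\wedge s')\cdot(x_1,x_2,x_3),\qquad s\wedge s'\in G .
\end{equation}
This gives alternating pairings $N_j\times N_k\to G_{j+k-1}$.
Intrinsically, they take values in $\Lambda^3V_y\otimes G_{j+k-1}$.

\begin{lem}\label{lem_cubic}
Let $m\ge2$ and let $\bar f\in G_{2m-1}^*$ be general.
Then there are $y\in Y$ and $s\in N(y)_m$ such that $\bar f(s\wedge N(y)_m)=0$ and the
three entries of $s$ have finitely many common zeros on $Y$.
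\end{lem}

\begin{proof}
We first find a nonzero $s$ with $\bar f(s\wedge N(y)_m)=0$.
The spaces $V_y$ and $N(y)_m$ form vector bundles $\mathcal V$ and $\mathcal N$ on $Y$,
with $\det\mathcal V=\cO_Y(-1)$.
The exact sequence
\[
0\to\mathcal N\to\mathcal V\otimes G_m\to G_{m+1}\otimes\cO_Y\to\cO_Y(m+1)\to0
\]
gives $\det\mathcal N=\cO_Y(m+1-\chi(m))$.
The form $\bar f(s\wedge s')$ on $\mathcal N$ has values in $\det\mathcal V$.
Its determinant is therefore a section of
\[
\cO_Y\bigl(2\chi(m)-2m-2-3m^2\bigr)=\cO_Y(m).
\]
This section vanishes at some point $y$, and we take $s\neq0$ in the radical of the form
there.

It remains to show that, for general $\bar f$, no such $s$ vanishes along a curve.
Let $\cE_y$ be the kernel of $V_y\otimes\cO_Y(m)\to\cO_Y(m+1)$.
It is a rank two bundle with $H^0(\cE_y)=N(y)_m$.
Fix a nonzero effective divisor class $D$ and put $b=\max_y h^0(\cE_y(-D))$.
Only finitely many $D$ have $b>0$, and we consider only those.
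The pairs $(y,[s])$ for which the divisorial part of the zero locus of $s$ lies in $|D|$
form a family of dimension at most
\[
2+(h^0(D)-1)+(b-1)=h^0(D)+b .
\]
For such $s$ the kernel of $s\wedge{-}$ on $\cE_y$ is isomorphic to $\cO_Y(D)$.
So the equality $\bar f(s\wedge N(y)_m)=0$ imposes $3m^2-h^0(D)$ linear conditions on
$\bar f$.
It suffices to prove
\begin{equation}\label{eq_count}
2h^0(D)+b<3m^2 .
\end{equation}

Let $H$ be a smooth plane section of $Y$ not containing $y$, and let $\delta=D\cdot H$.
The bundle $\cE_y|_H$ has degree $6m-3$, and it is stable.
Indeed, $(\cE_y(-m)|_H)^*$ is globally generated of degree $3$ on an elliptic curve.
It has no trivial quotient, because the $x_i$ are linearly independent on $H$.
So its quotient line bundles have degree at least $2$.

Put $\epsilon=6m-3-2\delta$, the degree of $\cE_y(-D)|_H$.
A stable bundle of nonzero degree $k$ on $H$ has $\max(k,0)$ independent sections.
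Restricting successive twists to $H$, we get
\[
b\le\sum_{i\ge0}\max(\epsilon-6i,0)\le\frac{(\epsilon+3)^2}{12}=\frac{(3m-\delta)^2}{3}.
\]
In particular $\epsilon>0$.
In the same way, allowing one section for a line bundle of degree zero, we get
\[
2h^0(D)\le\frac{\delta(\delta+3)}{3}+\eta,
\]
where $\eta=2$ if $3$ divides $\delta$, and $\eta=2/3$ otherwise.
Adding the two estimates,
\[
2h^0(D)+b\le3m^2+\eta-\frac{\delta\epsilon}{3}.
\]
If $3$ divides $\delta$, then it divides $\epsilon$ and $\delta\epsilon\ge9$.
In any case $2\delta+\epsilon=6m-3\ge9$, so $\delta\epsilon>2$.
This proves \eqref{eq_count}.
\end{proof}

\subsection{Lifting to the threefold}

\begin{prop}\label{prop_triple}
Every finite Gorenstein subscheme of $X$ supported at the ordinary triple point $x$ splits
off a point.
\end{prop}

\begin{proof}
Suppose $R=R_f$, with ideal $I$, does not split off a point.

\smallskip\noindent\emph{Step 1: reduction to a general functional.}
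By Theorem~\ref{thm_valuations}\ref{it_discrepancy} the only exceptional divisor of the
normalised blow-up of $R$ is $Y$.
Put $m=v_Y(I)$.
Theorem~\ref{thm_valuations}\ref{it_adjoint} and Proposition~\ref{prop_isotropic} give
\begin{equation}\label{eq_balanced}
\gm^{2m}\subset I\subset\gm^m,\qquad I:\gm^m=\gm^m .
\end{equation}
Hence $\rk f=2\codim\gm^m$.
If $m=1$, this contradicts Lemma~\ref{lem_degree_two}, so $m\ge2$.

By Lemma~\ref{lem_functionals}\ref{it_rank} no element of $(A/\gm^{2m})^*$ has larger rank
than $f$.
Every $f'$ in this space with $\rk f'=\rk f$ also satisfies \eqref{eq_balanced}.
Indeed, $f'$ vanishes on $(\gm^m+I_{f'})^2$, which forces $I_{f'}\subset\gm^m$, and then
\eqref{eq_duality} applies.
Not splitting off a point is an open condition.
So by Lemma~\ref{lem_functionals}\ref{it_family} we may assume that $f$ is a general
element of $(A/\gm^{2m})^*$.
Apply Lemma~\ref{lem_cubic} to $\bar f=f|_{G_{2m-1}}$, and denote the resulting point and
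syzygy by $y$ and $\bar s$.

\smallskip\noindent\emph{Step 2: lifting the syzygy.}
A curve on the blow-up, transversal to $Y$ at $y$, maps to a smooth curve germ in $X$.
The ideal of this germ is generated by lifts $x_1,x_2,x_3\in\gm$ of a basis of $V_y$.
Let $M\subset A^3$ be their module of syzygies.
As a second syzygy of a module of depth one, $M$ is maximal Cohen--Macaulay.
It has rank two and is locally free away from $x$.
Formula~\eqref{eq_wedge} defines an alternating pairing on $M$.
The pairing is perfect in codimension one, so it identifies $M$ with $M^*$.

Let $M_{\ge j}$ consist of the syzygies with entries in $\gm^j$.
Since $A/(x_1,x_2,x_3)$ is a discrete valuation ring, we have
$(x_1,x_2,x_3)\cap\gm^{j+1}=(x_1,x_2,x_3)\gm^j$ for all $j$.
So homogeneous syzygies lift, that is, $M_{\ge j}/M_{\ge j+1}=N_j$.
Also $M_{\ge j}\wedge M_{\ge k}\subset\gm^{j+k-1}$.

Choose a lift $s_0\in M_{\ge m}$ of $\bar s$.
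The functional $f(s_0\wedge{-})$ vanishes on $M_{\ge m}$.
We claim that the map
\[
M_{\ge m+1}\to(M/M_{\ge m})^*,\qquad s_1\mapsto f(s_1\wedge{-}),
\]
is surjective.
Suppose $s'\in M$ satisfies $f(M_{\ge m+1}\wedge s')=0$.
The three Koszul syzygies lie in $M_{\ge1}$, and up to sign their products with $s'$ are
the entries of $s'$.
So these entries lie in $I:\gm^m=\gm^m$, and $s'\in M_{\ge m}$.
This proves the claim.
Correcting $s_0$ by an element of $M_{\ge m+1}$, we obtain a lift $s$ of $\bar s$ with
$f(s\wedge M)=0$.
As $s\wedge M$ is an ideal, it is contained in $I$.

\smallskip\noindent\emph{Step 3: the curve.}
Let $O=A/(s\wedge M)$.
The entries of $s$ vanish in codimension at least two, because those of $\bar s$ do.
So the sequence
\[
0\to A\xrightarrow{\ s\ }M\xrightarrow{\ s\wedge-\ }A\to O\to0
\]
is exact, and $O$ is Cohen--Macaulay of dimension one.
It is Gorenstein, since
\[
\Ext^2_A(O,A)=\coker(M^*\to A)\simeq O .
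\]
Away from $x$ it is a local complete intersection in $X$, and $R\subset\Spec O$.

Consider a nonzero element $s\wedge s'$.
After subtracting multiples of $s$ from $s'$ finitely many times, the initial form
$\bar s'$ is not a multiple of $\bar s$.
Then the initial form of $s\wedge s'$ is $\bar s\wedge\bar s'$.
Therefore $\gr_\gm O=G/(\bar s\wedge N)$.
The graded version of the exact sequence shows that this ring is Cohen--Macaulay of
dimension one, and that for $k\ge2m-1$ its part of degree $k$ has dimension
\[
\chi(k)-3(k-m+1)^2+\chi(k-2m+1)=3m(m-1)+2 ,
\]
independent of $k$.
Choose $z\in\gm$ whose initial form is a linear nonzerodivisor on $\gr_\gm O$.
Multiplication by it is bijective from degree $2m-1$ to degree $2m$.
By Nakayama's lemma, $\gm^{2m}O=z\gm^{2m-1}O$.

Thus Corollary~\ref{cor_curve} applies with $\ga=\gm^m$ and $\psi=1/z$.
It shows that $R$ splits off a point, a contradiction.
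\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_threefolds}]
Smooth points satisfy condition~\ref{it_positive}.
By Propositions~\ref{prop_positive} and~\ref{prop_triple}, every connected finite
Gorenstein subscheme of $X$ splits off a point.
By Lemma~\ref{lem_general}, a general member of every component of $\HG_r(X)$ is reduced.
\end{proof}

\section{Nonsmoothable schemes on threefolds}\label{sec_negative}

We use a parameter count modelled on Iarrobino's count of compressed algebras \cite{Iar}.

\begin{lem}\label{lem_count}
Let $X$ be a threefold and let $\gb$ be an $\gm$-primary ideal with
$\codim\gb^2>8\codim\gb$.
Then $(\star)$ fails for $r\ge2\codim\gb$.
\end{lem}

\begin{proof}
Let $r_0$ be the largest rank of an element of $(A/\gb^2)^*$.
By Lemma~\ref{lem_functionals} we have $r_0\le2\codim\gb$, and $f\mapsto[R_f]$ is a
morphism from a dense open subset of this space to $\HG_{r_0}(X)$.
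The fibre over $[R]$ lies in $H^0(\cO_R)^*$, so it has dimension at most $r_0$.
Hence the image has dimension greater than $8\codim\gb-r_0\ge3r_0$.
The smoothable component has dimension $3r_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_negative}]
In case \ref{it_mult}, let $e\ge4$ be the multiplicity.
For $j\gg0$,
\[
\codim\gm^j=\binom{j+3}{4}-\binom{j-e+3}{4}=\frac e6\,j^3-\frac{e(e-3)}{4}\,j^2+O(j).
\]
So $\codim\gm^{2j}-8\codim\gm^j=e(e-3)j^2+O(j)$, and Lemma~\ref{lem_count} applies.

In case \ref{it_noncan} we obtain the same sign from the canonical modification, an idea
borrowed from Odaka's work on stability \cite{Oda}.
We may assume that $X$ is normal and projective.
Let $\pi\colon Y\to X$ be the canonical modification of the point $x$
\cite[Theorem~1.31]{Kol}.
It is an isomorphism away from $x$, and the exceptional $\mathbb{Q}$-divisor $K_{Y/X}$ is
$\pi$-ample.
This divisor is nonzero, since $x$ is not canonical.
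By the negativity lemma, $K_{Y/X}=-F/q$ for an effective Cartier divisor $F$ and an
integer $q>0$.
As $-F$ is $\pi$-ample, $F^3>0$.
Put $\gb_j=\pi_*\cO_Y(-jF)$.
Serre vanishing and Riemann--Roch give, for $j\gg0$,
\[
\codim\gb_j=\frac{F^3}{6}\,j^3+\frac{K_{Y/X}\cdot F^2}{4}\,j^2+O(j)
=\frac{F^3}{6}\,j^3-\frac{F^3}{4q}\,j^2+O(j).
\]
For $j$ large and divisible we have $\gb_j^2=\gb_{2j}$, and Lemma~\ref{lem_count} applies
again.

In case \ref{it_nonGor} we use the classification of terminal points
\cite{Mori}, \cite[Section~6]{Reid}.
Let $\rho\ge2$ be the index of $x$.
Suppose first that $\rho\ge3$.
Then $x$ deforms to a collection of cyclic quotient points, one of which has type
$\frac1\rho(1,-1,b)$ with $b$ coprime to $\rho$.
Call the coordinates $\alpha,\beta,\zeta$.
The minimal invariant monomials include $\alpha^\rho,\beta^\rho,\zeta^\rho$ and
$\alpha\beta$.
There is at least one more of the form $\alpha^i\zeta^k$ with $i,k>0$, and there are at
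least two unless $b\equiv-1 \pmod\rho$.
The same holds for $\beta^i\zeta^k$, with the exception $b\equiv1\pmod\rho$.
The two exceptions cannot both occur, so the embedding dimension is at least $7$.
By semicontinuity this also holds at $x$, and Lemma~\ref{lem_degree_two} applies.

If $\rho=2$, then the germ at $x$ is formally a Cartier divisor in the quotient of type
$\frac12(1,1,1,0)$.
This quotient is $V\times\Aff^1\subset\Aff^7$, where $V$ is the cone of symmetric
$3\times3$ matrices of rank at most one.
So $T_xX$ has codimension at most one in $\Aff^7$.
Every limit of secant directions of $V\times\Aff^1$ lies in the irreducible cubic
$\det=0$, which contains no hyperplane.
Hence some degree two subscheme of $X$ at $x$ is not smoothable in $V\times\Aff^1$.
By \cite[Section~3.3]{BJ} it is not smoothable in $X$ either.
\end{proof}

\section{Secant and cactus varieties}\label{sec_secants}

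We return to an arbitrary base field.
By \cite[Theorem~1.6]{BJ}, which extends results of \cite{BB} from the complex numbers,
catalecticants define $\sigma_r$ for $X$ if and only if $(\star)$ holds for $\overline X$
and $r$.

\begin{proof}[Proof of Theorem~\ref{thm_secants}]
By this equivalence, parts (i)--(iii) follow from Theorems~\ref{thm_threefolds}
and~\ref{thm_negative}.

For (iv) we may assume that $\kk$ is algebraically closed, since secant and cactus
varieties commute with field extensions up to reduced structure \cite[Section~6.2]{BJ}.
For each singular point $x$ choose a parameter ideal $\gq_x\subset\gj_x^2$, with $\gj_x$ as
in Section~\ref{sec_surfaces}.
Let $Q\subset X$ be the finite scheme defined by these ideals and put $c=\deg Q$.
By Lemma~\ref{lem_ci} the scheme $Q$ is smoothable in $X$.

By Lemma~\ref{lem_general} and \eqref{eq_adjoint_square}, a general member of any component
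of $\HG_r(X)$ is contained in the disjoint union of $Q$ and $r$ reduced points.
The smoothable component of $\Hilb_{r+c}(X)$ is proper.
Passing to limits, we see that every finite Gorenstein subscheme of degree $r$ lies in a
scheme of degree $r+c$ which is smoothable in $X$.
Its linear span therefore lies in $\sigma_{r+c}(\nu_d(X))$.
The union of these spans is dense in $\gK_r(\nu_d(X))$ by \cite[Section~6.3]{BJ}.
\end{proof}

\end{document}
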